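\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\NA}{NA}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Lin}{span}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Norm attaining operators from cones of functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kadets, L\'opez, Mart\'{\i}n and Werner proved that a two-dimensional cone of norm attaining functionals on a real Banach space gives rise to a norm attaining operator onto every two-dimensional normed space, whose kernel is the common kernel of these functionals. We prove their theorem in a few lines, by writing down the operator and applying the triangle inequality twice. The same idea works for every finite rank and has a version for complex scalars.
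\end{abstract}

\maketitle

\section{Introduction}

A bounded linear operator $T\colon X\longrightarrow Y$ between Banach spaces \textit{attains its norm} if $\|Tx\|=\|T\|$ for some unit vector $x$. By the theorem of Bishop and Phelps \cite{BP}, the set $\NA(X)$ of functionals with this property is dense in $X^*$. Lindenstrauss \cite{Lin} showed that the corresponding statement for operators is false, and Johnson and Wolfe \cite{JW} drew attention to the question of whether it holds at least for operators into the Euclidean plane.

Even the existence of one norm attaining operator of rank two is a delicate matter. Such operators are easily produced from a two-dimensional subspace of $X^*$ contained in $\NA(X)$, but Rmoutil \cite{Rm} proved that there is no such subspace when $X$ is the space constructed by Read \cite{Read}. The main existence theorem of Kadets, L\'opez, Mart\'{\i}n and Werner \cite[Theorem~2.9]{KLMW} says that a two-dimensional cone can take the place of the subspace. This covers all non-smooth spaces, Read's among them, as well as their renormings with the same norm attaining functionals. It does not cover every space: Mart\'{\i}n \cite{Mar} has since renormed $c_0$ so that no such cone exists.

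The proof in \cite{KLMW}, which is the only one we have found in the literature, studies the unit ball of a two-dimensional quotient of $X$. It rests on three lemmas about normed planes and splits into two cases, each with its own construction, according to whether two particular points of that ball are smooth. The purpose of this note is to show that none of this geometry is needed. For a suitable operator $T$, it is enough to compare the signs of two real numbers associated with a point where the adjoint $T^*$ attains its norm.

Section~\ref{sect:two} contains the complete proof, followed by an account of what it shares with the original one. Section~\ref{sect:higher}, on which that proof does not depend, adapts the argument to higher rank and to complex spaces.

Our notation is standard. The unit sphere of $X$ is $S_X$, the operator $x\longmapsto f(x)y$ is written $f\otimes y$, and $\cone\{f_1,\dots,f_n\}$ is the set of linear combinations of $f_1,\dots,f_n$ with non-negative coefficients. Note that scalar multiples of elements of $\NA(X)$ belong to $\NA(X)$. The only facts we take for granted are the equality $\|T^*\|=\|T\|$ and the compactness of finite-dimensional spheres.

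\section{Existence of norm attaining operators of rank two}\label{sect:two}

Here is the result of \cite{KLMW} in its full form.

\begin{theorem}[Kadets, L\'opez, Mart\'{\i}n, Werner]\label{thm:main}
Suppose that $f_1,f_2$ are linearly independent norm-one functionals on a real Banach space $X$ and that $\cone\{f_1,f_2\}\subset\NA(X)$. If $E$ is any real normed space of dimension two, then some operator $T$ from $X$ onto $E$ with $\ker T=\ker f_1\cap\ker f_2$ attains its norm.
\end{theorem}

In particular, such an $X$ admits norm attaining operators of rank two into every real Banach space $Y$ with $\dim Y\ge2$, as one sees by taking for $E$ a plane in $Y$.

\begin{proof}
Fix $y_1\in S_E$. As $f_1+f_2\ne0$, we can complete it to a basis $\{y_1,y_2\}$ of $E$ with $y_2$ so close to $y_1$ that $\delta:=\|y_1-y_2\|<\frac12\|f_1+f_2\|$. Put
$$
T=f_1\otimes y_1+f_2\otimes y_2=(f_1+f_2)\otimes y_1+f_2\otimes(y_2-y_1).
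$$
Since both pairs $f_1,f_2$ and $y_1,y_2$ are linearly independent, $T$ is onto and its kernel is $\ker f_1\cap\ker f_2$. The second expression for $T$ gives
\begin{equation}\label{eq:lower}
\|T\|\ge\|f_1+f_2\|-\delta>\delta.
\end{equation}

By compactness, there is $y^*\in S_{E^*}$ with $\|T^*y^*\|=\|T\|$. We have $T^*y^*=a_1f_1+a_2f_2$, where $a_i=y^*(y_i)$. If $a_1a_2<0$, then
\begin{equation}\label{eq:upper}
\|T\|=\|a_1f_1+a_2f_2\|\le|a_1|+|a_2|=|a_1-a_2|=|y^*(y_1-y_2)|\le\delta,
\end{equation}
contrary to \eqref{eq:lower}. So $T^*y^*$ or its negative lies in $\cone\{f_1,f_2\}$, and therefore $T^*y^*$ attains its norm at some $x\in S_X$. For this $x$,
\[
\|Tx\|\ge|y^*(Tx)|=\|T^*y^*\|=\|T\|.\qedhere
\]
\end{proof}

\begin{remark}
Three ingredients above are already present in \cite{KLMW}. An operator of the form $f_1\otimes y_1+f_2\otimes y_2$ is used in Observation~2.8 of that paper, for the special case in which $f_1$ and $f_2$ attain their norms at a common point. The idea of making the operator close to one of rank one underlies Lemma~2.14 there. The passage from $T^*y^*$ to $T$ in our last line is a standard argument, which appears there in the proofs of Proposition~2.5 and Theorem~2.9.

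The difference lies in the central step, which is to get $T^*y^*$ into the cone. In \cite{KLMW} one passes to the quotient $X/(\ker f_1\cap\ker f_2)$, confines a norming point of the induced operator to an arc of the unit sphere, and then determines the supporting functionals along that arc (Lemma~2.16). This requires the ends of the arc to be smooth points; when they are not, a second construction is made, starting from a smooth point of $S_E$ (Lemma~2.15). The inequalities \eqref{eq:lower} and \eqref{eq:upper} replace the quotient, the three lemmas and the distinction of cases.
\end{remark}

Under the hypotheses of Theorem~\ref{thm:main}, the second paragraph of the proof shows that $T=f_1\otimes y_1+f_2\otimes y_2$ attains its norm for \textit{all} $y_1,y_2\in E$ such that $\|T\|>\|y_1-y_2\|$. A variant of \cite[Example~2.20]{KLMW} shows that this criterion is sharp.

\begin{example}
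{\slshape The operator $T$ may fail to attain its norm when $\|T\|=\|y_1-y_2\|$.}

Let $X=\ell_1$ with its unit vector basis $\{e_n\}$, and consider in $\ell_\infty$ the elements
$$
f_1=\bigl(1,\tfrac12,\tfrac23,\tfrac34,\dots\bigr),\qquad
f_2=\bigl(1,-\tfrac12,-\tfrac23,-\tfrac34,\dots\bigr).
$$
Every functional in $\cone\{f_1,f_2\}$ attains its norm at $e_1$. Take a basis $\{y_1,y_2\}$ of $E$ with $\|y_1+y_2\|<\|y_1-y_2\|$. Then $Te_1=y_1+y_2$ and $Te_n=(1-\frac1n)(y_1-y_2)$ for $n\ge2$. Thus $\|T\|=\sup_n\|Te_n\|=\|y_1-y_2\|$, while $\|Te_n\|<\|T\|$ for every $n$. It follows that $\|Tx\|\le\sum_n|x_n|\,\|Te_n\|<\|T\|$ for every $x\in S_{\ell_1}$.
\end{example}

\section{Norm attaining operators of higher rank}\label{sect:higher}

What matters about the cone is that it has interior points in its linear span. In this form the hypothesis makes sense in every finite dimension and over both scalar fields.

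\begin{theorem}\label{thm:higher}
Let $X$ be a real or complex Banach space and let $V$ be a subspace of $X^*$ of finite dimension $n\ge1$ such that $\NA(X)\cap V$ has non-empty interior in $V$. If $E$ is any $n$-dimensional normed space over the same field, then some operator $T$ from $X$ onto $E$ with $\ker T=\bigcap_{g\in V}\ker g$ attains its norm.
\end{theorem}

The choice $V=\Lin\{f_1,\dots,f_n\}$ gives the following extension of Theorem~\ref{thm:main}.

\begin{corollary}
Let $X$ be a real Banach space and let $f_1,\dots,f_n\in X^*$ be linearly independent with $\cone\{f_1,\dots,f_n\}\subset\NA(X)$. Then every real $n$-dimensional normed space is the range of a norm attaining operator on $X$ with kernel $\ker f_1\cap\dots\cap\ker f_n$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Normalizing a non-zero interior point, we find $g_1\in S_V$ and $0<r\le1$ such that every $g\in V$ with $\|g-g_1\|<r$ attains its norm. Fix $u_1\in S_E$, extend to bases $\{g_1,\dots,g_n\}$ of $V$ and $\{u_1,\dots,u_n\}$ of $E$, and put
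$$
T=g_1\otimes u_1+\eps\sum_{i=2}^n g_i\otimes u_i,
$$
where $\eps>0$ is so small that $\delta:=\|T-g_1\otimes u_1\|<r/3$. Then $T$ is onto, it has the required kernel, and $T^*(E^*)=V$.

Choose $y^*\in S_{E^*}$ with $\|T^*y^*\|=\|T\|$ and write $a=y^*(u_1)$. From
$$
\|T^*y^*\|\ge1-\delta\qquad\text{and}\qquad\|T^*y^*-ag_1\|\le\delta
$$
we get $|a|\ge1-2\delta>\frac13$, and so $\|a^{-1}T^*y^*-g_1\|\le3\delta<r$. Hence $T^*y^*$ attains its norm at some $x\in S_X$, and $\|Tx\|\ge|y^*(Tx)|=\|T^*y^*\|=\|T\|$.
\end{proof}

\end{document}
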